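# Bayesian Persuasion with Quadratic Cost Measures and Limited Communication: A Tight Factor of Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian persuasion with quadratic cost measures when the sender has a limited communication rate. The prior is arbitrary apart from having finite second moments. We show that every signal has a garbling whose entropy exceeds the signal's mutual information with the state by at most $\log(1/\epsilon)+9$ nats, and whose mean-square error is at most $2+\epsilon$ times as large. A sender who encodes a single state therefore comes within a factor $2+\epsilon$ of every block code, with an overhead independent of the prior, the dimension and the rate. The factor two cannot be improved. It is also the computational threshold: it can be approached in polynomial time, and beating it is NP-hard for every constant overhead. For a sender with nothing to hide, the factor drops to $1+\epsilon$. This is a one-shot form of Shannon's lossy source coding theorem, and its overhead is optimal up to an additive constant. We also give a polynomial-time approximation scheme for entropy-constrained vector quantization in arbitrary dimension.

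## I. Introduction

A sender who commits to a signaling rule can steer a rational receiver by deciding what she learns [1]. In communication and control, the receiver's action is often an estimate of a state and the cost measures are quadratic. In [2], Sayin and Başar took this problem beyond Gaussian priors by recasting it as a linear program over the completely positive cone. Their signals are unrestricted and arrive intact. They name noisy settings and computational hardness among the remaining questions.

Limited communication is best understood when many independent states are encoded together. In [3], the authors solved quadratic Gaussian versions of this problem. In [4], the authors showed for finite alphabets that, as the block length grows, a channel acts only through a bound on the mutual information between state and signal. A sensor that must report its current observation, however, cannot wait for a long block.

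Less is known for a single state. For general utilities, the best strategy with a limited number of signals is NP-hard to approximate within any constant [5]. Positive results hold for certain problems with finitely many actions [6], and the value of an additional signal is studied in [7]. For quadratic costs, strategic quantizers have been designed by gradient methods [8]. Even for aligned objectives, the standard one-shot bounds exceed the rate-distortion function by an amount that grows with the dimension [9] or with the rate [10], [11].

In this paper, we determine the worst-case cost of doing without block codes when the rate may be exceeded by a constant. The loss is a factor of exactly two for a strategic sender, and it vanishes for an aligned one. We then show that two is also the best factor attainable in polynomial time unless P = NP. Finally, we give an approximation scheme for the entropy-constrained quantization objective of [12]. Its fixed-length counterpart, $k$-means, has no such scheme unless P = NP [13].

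Section II formulates the problem, and Section III states the results. Section IV relates them to other formulations. Section V presents two extremal examples, and Section VI concludes. The longer proofs are in the appendices.

*Notation.* Random variables are bold, $\|\cdot\|$ is the Euclidean norm, a prime denotes transposition, and $[L]=\{1,\dots,L\}$. Logarithms are natural, so entropy $H$ and mutual information $I$ are in nats. A signal $\mathbf s$ is a *garbling* of $\boldsymbol\sigma$ if it is conditionally independent of the state given $\boldsymbol\sigma$. Throughout, $\epsilon\in(0,1]$.

## II. Problem Formulation

A sender observes a square-integrable state $\mathbf z\in\mathbb R^m$ and commits to a stochastic kernel that generates a signal $\mathbf s$. The receiver responds with $\hat{\mathbf z}=\mathbb E[\mathbf z|\mathbf s]$. As shown in [2], every state-dependent quadratic cost of the sender equals $\mathbb E[\hat{\mathbf z}'V\hat{\mathbf z}]$ plus a constant, for some symmetric $V$.

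Write $V=B'B-A'A$, and set $\mathbf x=A\mathbf z$ and $\mathbf y=B\mathbf z$. Up to a constant that the sender cannot affect, his cost is

$$c_S(\mathbf s)=\mathrm{err}(\mathbf s)+\mathrm{leak}(\mathbf s),\tag{1}$$

where

$$\mathrm{err}(\mathbf s)=\mathbb E\|\mathbf x-\mathbb E[\mathbf x|\mathbf s]\|^2,\qquad \mathrm{leak}(\mathbf s)=\mathbb E\|\mathbb E[\mathbf y|\mathbf s]\|^2 .$$

Thus he wishes to reveal $\mathbf x$ and to hide $\mathbf y$. Our ratios refer to (1). For a nonnegative cost $\mathbb E\|F\mathbf z+G\hat{\mathbf z}\|^2$, no constant is discarded, since it equals (1) with $A=F$ and $B=F+G$.

*Example (Deception).* Let $\mathbf z=(\mathbf z_1,\mathbf z_2)$. The cost $\mathbb E\|\mathbf z_2-\hat{\mathbf z}_1\|^2$ equals (1) with $\mathbf x=\mathbf z_2$ and $\mathbf y=\mathbf z_2-\mathbf z_1$. □

*Example (Privacy).* The cost $\mathbb E\|\mathbf z_1-\hat{\mathbf z}_1\|^2-\mathbb E\|\mathbf z_2-\hat{\mathbf z}_2\|^2$ reduces to (1) with $\mathbf x=\mathbf z_1$ and $\mathbf y=\mathbf z_2$. □

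We let $\mathbf x$ and $\mathbf y$ be arbitrary square-integrable functions of the state, since they can be appended to it. The sender is *aligned* if $\mathbf y=0$. Define

$$C(R)=\inf\{c_S(\mathbf s):H(\mathbf s)\le R\},\qquad J(R)=\inf\{c_S(\boldsymbol\sigma):I(\mathbf z;\boldsymbol\sigma)\le R\}.$$

The quantity $C(R)$ describes one-shot communication, because a prefix code transmits $\mathbf s$ with expected length within one bit of its entropy.

The quantity $J(R)$ is a lower bound for every block code over every channel with capacity $R$ per state. To see this, let $\mathbf z_1,\dots,\mathbf z_n$ be independent copies of the state and let the received message $\mathbf s$ satisfy $I(\mathbf z_1,\dots,\mathbf z_n;\mathbf s)\le nR$. For a uniform index $\mathbf i$, the pair $(\mathbf i,\mathbf s)$ is a signal about $\mathbf z_{\mathbf i}$. Its information is at most $R$, and its cost is the average cost of the code.

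In computational statements, the state space is finite, the data are rational and given explicitly, and $\epsilon$ is fixed.

## III. Main Result

We first prove a coding theorem for an aligned sender. Applying it to the receiver's estimate, in place of the state, gives the factor two for a strategic sender. We then show that this factor is optimal, both information-theoretically and computationally.

### A. One-Shot Coding for an Aligned Sender

**Proposition 1.**

*(i) Let $\mathbf v,\mathbf u$ be square-integrable random vectors of the same dimension with $I(\mathbf v;\mathbf u)<\infty$. There is a discrete signal $\mathbf s$, consisting of an independent coin and a function of $\mathbf v$ and that coin, such that*

$$H(\mathbf s)\le I(\mathbf v;\mathbf u)+\log\tfrac1\epsilon+9,\qquad \mathbb E\|\mathbf v-\mathbb E[\mathbf v|\mathbf s]\|^2\le(1+\epsilon)\,\mathbb E\|\mathbf v-\mathbf u\|^2 .\tag{2}$$

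*If $(\mathbf v,\mathbf u)$ has finite support, then $\mathbf s$ can be computed in polynomial time.*

*(ii) There is an absolute constant $c_0$ with the following property. For every $\epsilon$ there is a pair $(\mathbf v,\mathbf u)$ for which every signal satisfying the second inequality in (2) has $H(\mathbf s)\ge I(\mathbf v;\mathbf u)+\log\frac1\epsilon-c_0$.*

*Proof.* See Appendices A and B. □

Thus every source can be quantized one vector at a time, with distortion $(1+\epsilon)D$, at a rate within $\log(1/\epsilon)+O(1)$ of its rate-distortion function at $D$.

### B. One-Shot Coding for a Strategic Sender

**Proposition 2.** *Every signal $\boldsymbol\sigma$ with $I(\mathbf z;\boldsymbol\sigma)<\infty$ has a garbling $\mathbf s$ such that*

$$H(\mathbf s)\le I(\mathbf z;\boldsymbol\sigma)+\log\tfrac1\epsilon+9,\qquad \mathrm{err}(\mathbf s)\le(2+\epsilon)\,\mathrm{err}(\boldsymbol\sigma).$$

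*Consequently, for every prior and every cost (1),*

$$C\big(R+\log\tfrac1\epsilon+9\big)\le(2+\epsilon)\,J(R).\tag{3}$$

*For an aligned sender, (3) holds with $1+\epsilon$ in place of $2+\epsilon$.*

*Proof.* Apply Proposition 1 with $\mathbf v=\mathbb E[\mathbf x|\boldsymbol\sigma]$ and $\mathbf u=\mathbf x$. Then $I(\mathbf v;\mathbf u)\le I(\mathbf z;\boldsymbol\sigma)$, and $\mathbf s$ is a garbling of $\boldsymbol\sigma$. By orthogonality,

$$\mathrm{err}(\mathbf s)=\mathrm{err}(\boldsymbol\sigma)+\mathbb E\|\mathbf v-\mathbb E[\mathbf v|\mathbf s]\|^2\le(2+\epsilon)\,\mathrm{err}(\boldsymbol\sigma).$$

Jensen's inequality gives $\mathrm{leak}(\mathbf s)\le\mathrm{leak}(\boldsymbol\sigma)$, and (3) follows. For an aligned sender, exchange the roles of $\mathbf v$ and $\mathbf u$. □

*Remark.* The signal $\mathbf s$ inherits every guarantee of $\boldsymbol\sigma$ that is preserved by post-processing. This includes differential privacy and exact independence from a secret.

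### C. Optimality of the Factor Two

The factor in (3) persists even if the overhead is a small fixed fraction of the rate.

**Proposition 3.** *For every $\epsilon$ there is $\delta>0$ such that, for arbitrarily large $R$, some finite instance satisfies*

$$C\big((1+\delta)R\big)>(2-\epsilon)\,J(R).$$

*Proof.* See Appendix C. □

An algorithm might still hope to approximate the best one-shot strategy more closely than it can approximate $J$. The next result rules this out.

**Proposition 4.** *Fix $\epsilon$ and $K\ge0$. Given a finite instance and an integer $k$, it is NP-hard to distinguish the following cases:*

- *Some strategy with at most $k$ signals has cost at most $1+\epsilon$.*
- *Every strategy with entropy at most $\log k+K$ has cost at least $2-\epsilon$.*

*This holds even when the dimension of $\mathbf x$ is a constant depending only on $\epsilon$ and $K$.*

*Proof.* See Appendix C. □

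### D. Polynomial-Time Algorithms

The bound of Proposition 4 is matched for both variable-length and fixed-length communication.

**Proposition 5.** *The following can be computed, up to an additive cost tolerance $2^{-b}$, in time polynomial in $b$ and the input length.*

*(i) A strategy with entropy at most $R+\log\frac1\epsilon+11$ and cost at most $(2+\epsilon)J(R)\le(2+\epsilon)C(R)$.*

*(ii) With probability at least $1/2$, a strategy with $O(k/\epsilon^4)$ signals whose cost is at most $2+\epsilon$ times the least cost attainable with $k$ signals.*

*Proof.* See Appendix D. □

For an aligned sender who pays a price per nat, no additive overhead is needed.

**Proposition 6.** *Given a finite prior in any dimension and $\gamma>0$, the objective $H(\mathbf s)+\gamma\,\mathrm{err}(\mathbf s)$ can be minimized within a factor $1+\epsilon$ in deterministic polynomial time.*

*Proof.* See Appendix E. □

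## IV. Relation to Other Formulations

### A. The Completely Positive Program

For a finite state space, [2] represents a signal by the completely positive matrix $\Xi_\sigma=\mathbb E[p_{\boldsymbol\sigma}p_{\boldsymbol\sigma}']$, where $p_\sigma$ is the posterior vector. Let $P_o$ be the diagonal matrix of the prior. With public randomness, one garbling serves all quadratic costs at once.

**Corollary 1.** *Let $\boldsymbol\sigma$ take finitely many values. There is a distribution over functions $Q$ of $\boldsymbol\sigma$ whose average entropy is at most $R'=I(\mathbf z;\boldsymbol\sigma)+\log\frac1\epsilon+9$ and whose average matrix $\bar\Xi$ satisfies*

$$P_o-\Xi_\sigma\preceq P_o-\bar\Xi\preceq(2+\epsilon)(P_o-\Xi_\sigma).$$

*Proof.* The first inequality holds for every garbling. If the other two requirements were incompatible, separation would give $\lambda\ge0$ and $W\succeq0$ such that, for every $Q$,

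$$\lambda H(Q)+\operatorname{tr}W(P_o-\Xi_Q)>\lambda R'+(2+\epsilon)\operatorname{tr}W(P_o-\Xi_\sigma).$$

These traces are mean-square errors for $\mathbf x=W^{1/2}e_{\mathbf z}$, where $e_z$ is the indicator vector of $z$. Averaging over the coin in Proposition 2 gives a contradiction. □

### B. Channel Simulation and Posterior Sampling

Channel simulation [11] gives one-shot source codes of rate $R+\log(R+1)+O(1)$ with no increase in distortion. Proposition 1 trades a factor $1+\epsilon$ in distortion for an overhead that does not depend on $R$.

Simulating $\boldsymbol\sigma$ directly does not solve the sender's problem. A receiver who knows the codebook also learns which codewords were passed over, so the result need not be a garbling. The same difficulty arises when differentially private mechanisms are compressed [14].

It is well known that replacing a posterior mean by a posterior sample doubles the squared error; see, e.g., [15]. That identity lies behind the factor in Proposition 2. Propositions 3 and 4 show that no other method avoids it.

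### C. Clustering and Covering

Our algorithms use three known tools: sample averages as candidate centers [16], sampling proportional to squared distance [17], [18], and the greedy analysis of minimum-entropy set cover [19]. Fixing the centers first and then optimizing a constrained assignment is standard in fair clustering [20].

## V. Illustrative Examples

*Scenario I (A random erasure).* Let $\mathbf x$ be uniform on $\{\pm1\}^L$ with $L\ge3$, and let $\boldsymbol\sigma$ replace a uniformly chosen coordinate by zero. Its error is $1$, its information is $R=(L-1)\log2$, and its entropy is $R+\log L$. An aligned sender saves $\log L$ nats by always erasing the same coordinate. We show that a garbling cannot do this.

By Poisson summation, every real $a$ satisfies

$$\sum_{j\in\mathbb Z}L^{-(j-a)^2}\le\sum_{j\in\mathbb Z}L^{-j^2}\le1+\frac3L .$$

Entropy is at most cross-entropy. Hence every $\mathbb Z^d$-valued $\mathbf c$ and every estimate $w(\mathbf s)$ satisfy

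$$H(\mathbf c|\mathbf s)\le\mathbb E\|\mathbf c-w(\mathbf s)\|^2\,\log L+\frac{3d}{L}.\tag{4}$$

Take $\mathbf c=\boldsymbol\sigma=\mathbb E[\mathbf x|\boldsymbol\sigma]$. Every garbling with entropy at most $R+K$ then has error at least $2-(K+3)/\log L$. Appendix C constructs a vector $\mathbf y$ that forces the sender to use essentially such a garbling.

*Scenario II (A weighted cube).* For $j=1,\dots,T$, take $B_j=\lfloor e^j/j\rfloor$ independent coordinates, each uniform on $\{0,\sqrt j\}$. Flip each of them independently with probability $1/(1+e^j)$. This test channel spreads the squared error over a range of order $T$. Appendix B shows that every quantizer loses $\log T-O(1)$ nats against it.

## VI. Concluding Remarks

With a constant rate overhead, one-shot quadratic persuasion loses a factor of two in the worst case, and two is also its polynomial-time approximation threshold. Both obstacles come from the wish to hide information, and both disappear for an aligned sender.

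We have not determined the best factor when no overhead is allowed. Nor have we treated dynamic states, or one-shot coding over a channel that makes decoding errors.

## Appendix A: Proof of Proposition 1(i)

Write $I=I(\mathbf v;\mathbf u)$ and $D=\mathbb E\|\mathbf v-\mathbf u\|^2$. If $D=0$, then $\mathbf v$ is discrete with entropy $I$, and we disclose it. Assume $D>0$, and suppose first that the law $\mu$ of $\mathbf v$ has $n$ support points.

Fix $\gamma>0$. For a partition $Q$ of the support, let $c_q$ be the centroid of cell $q$, let $\ell_q=\log(1/\mu(q))$, and let $q(v)$ be the cell containing $v$. Let $H(Q)$ and $D(Q)$ be the entropy and mean-square error of $Q$. Set

$$f(v)=\ell_{q(v)}+\gamma\|v-c_{q(v)}\|^2,\qquad \Lambda(Q)=\mathbb Ef(\mathbf v)=H(Q)+\gamma D(Q).$$

Call $Q$ *stable* if it has the following two properties.

- **(S1)** $f(v)\le1+\ell_q+\gamma\|v-c_q\|^2$ for all $v$ and $q$.
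- **(S2)** $\mu\{v:f(v)-\gamma\|v-u\|^2\ge\tau\}\le e^{2-\tau}$ for all real $\tau$ and all $u$ in the support of $\mathbf u$.

**Claim 1.** *If $Q$ is not stable, then $\Lambda$ can be lowered by at least $\min_v\mu(v)$.*

*Proof.* If (S1) fails, move $v$ to $q$. The old lengths and centroids give an upper bound on the new value of $\Lambda$, so $\Lambda$ drops by at least $\mu(v)$.

If (S2) fails, make the offending set $S$ a new cell. For each old cell $q$,

$$\mu(q\setminus S)\log\frac{\mu(q)}{\mu(q\setminus S)}\le\mu(q\cap S).$$

Use $u$ as the center of $S$ and keep the other centers. The change in $\Lambda$ is then at most

$$\sum_{v\in S}\mu(v)\Big[1+\log\frac1{\mu(S)}+\gamma\|v-u\|^2-f(v)\Big]\le\mu(S)\,[1+(\tau-2)-\tau]=-\mu(S).\quad□$$

**Claim 2.** *If $Q$ is stable and $0<\eta<1/3$, then*

$$H(Q)+(1-3\eta)\gamma D(Q)\le I+(1+5\eta)\gamma D+\eta+\log\frac{2e^2}{\eta}.$$

*Proof.* Let $g_u(v)=f(v)-\gamma\|v-u\|^2$ and $a(u)=\min_q\{\ell_q+2\gamma\|u-c_q\|^2\}$. We use $\|p+p'\|^2\le2\|p\|^2+2\|p'\|^2$ twice. Applying (S1) to the minimizing cell gives

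$$g_u(v)-a(u)\le1+\gamma\|v-u\|^2 .$$

Taking $q=q(v)$ in the definition of $a(u)$ gives

$$a(u)-g_u(v)\le3\gamma\|v-c_{q(v)}\|^2+5\gamma\|v-u\|^2 .$$

Therefore

$$\mathbb E|g_{\mathbf u}(\mathbf v)-a(\mathbf u)|\le1+3\gamma D(Q)+5\gamma D.\tag{5}$$

For fixed $u$, the function $\psi(\tau)=\exp(\tau-\eta|\tau-a(u)|)$ is increasing. By (S2),

$$\sum_v\mu(v)\psi(g_u(v))=\int\psi'(\tau)\,\mu\{g_u\ge\tau\}\,d\tau\le e^2\Big(\frac{1+\eta}\eta+\frac{1-\eta}\eta\Big)=\frac{2e^2}\eta .$$

Apply the inequality $\mathbb E_\nu\log\phi\le\mathrm{KL}(\nu\|\mu)+\log\mathbb E_\mu\phi$, with $\phi=\psi\circ g_u$ and with $\nu$ the law of $\mathbf v$ given $\mathbf u=u$. Averaging over $u$ gives

$$\mathbb Eg_{\mathbf u}(\mathbf v)-\eta\,\mathbb E|g_{\mathbf u}(\mathbf v)-a(\mathbf u)|\le I+\log(2e^2/\eta).$$

Since $\mathbb Eg_{\mathbf u}(\mathbf v)=\Lambda(Q)-\gamma D$, the claim follows from (5). □

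**Meeting both bounds.** Set $\eta=\epsilon/16$, $D'=(1+2\epsilon/3)D$ and $\lambda=(1-3\eta)\gamma$. Stable partitions exist by Claim 1. By Claim 2, they satisfy

$$H(Q)+\lambda D(Q)\le I+\log\tfrac1\epsilon+5.6+\lambda D'.$$

List one stable partition for each $\lambda=j/D'$ with $1\le j\le\lceil\log n\rceil$, and add the partition into singletons. Put $R'=I+\log\frac1\epsilon+6.6$.

For every $\lambda>0$, some listed partition has $H(Q)+\lambda D(Q)\le R'+\lambda D'$. Indeed, the singletons work if $\lambda D'\ge\log n$. Otherwise we round $\lambda D'$ up to an integer.

By separation in the plane, some mixture of two listed partitions has average entropy at most $R'$ and average error at most $D'$. We send the coin that selects the partition, together with the cell. The entropy is at most $I+\log\frac1\epsilon+7.3$.

**General laws.** Choose a finite-valued function $\tilde{\mathbf v}$ of $\mathbf v$ with $\mathbb E\|\mathbf v-\tilde{\mathbf v}\|^2\le\zeta^2D$. Then $I(\tilde{\mathbf v};\mathbf u)\le I$. The signal constructed for $(\tilde{\mathbf v},\mathbf u)$ estimates $\mathbf v$ with error at most

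$$\big(\zeta+(1+\zeta)\sqrt{1+2\epsilon/3}\,\big)^2D,$$

which is at most $(1+\epsilon)D$ for small $\zeta$.

**Running time.** Disclose exactly every value of mass below $n^{-2}$, and apply the construction conditionally on the remaining values. The conditioning event is determined by $\mathbf v$. Hence the conditional information and distortion, multiplied by the probability of that event, are at most $I$ and $D$. The extra entropy is at most $\log2+(\log n)/n<1.1$.

Starting from the singletons, $\Lambda\le\log n$, so the moves of Claim 1 stop after $O(n^2\log n)$ steps. For each $u$, testing (S2) involves at most $n$ sets. The unit slack in (S1) and (S2), and the remaining slack in the constant $9$, absorb the rounding of logarithms. ∎

## Appendix B: Proof of Proposition 1(ii)

Let $\mathbf v$ be uniform on the weighted cube $\mathcal V$ of Scenario II, with $T=\lfloor1/\epsilon\rfloor$, and let $\mathbf u$ be its flipped copy. All implied constants below are absolute.

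The flip probability $q_j=1/(1+e^j)$ has binary entropy $jq_j+\log(1+e^{-j})$. Hence $D=\sum_jB_jjq_j\le T$, and

$$I+D=\log|\mathcal V|-\sum_{j\le T}B_j\log(1+e^{-j})=\log|\mathcal V|-\log T+O(1).\tag{6}$$

**Claim 3.** *Every Euclidean ball of squared radius $\tau$ contains $O(e^\tau)$ points of $\mathcal V$.*

*Proof.* First give each coordinate of class $j$ the weight $\lambda=j-1/j$. Let $N_0(\tau)$ be the number of coordinate sets $S$ with total weight $\lambda(S)\le\tau$. We bound it by a standard argument for multiplicative functions [21].

For $r\ge0$, the weights that do not exceed $r$ sum to at most $\sum_{j\le r+1}e^j\le5e^r$. Let $\tau\ge0$, and let all sums run over the sets counted by $N_0(\tau)$. Removing one coordinate from $S$ shows that

$$\sum_S\lambda(S)\le5\sum_Se^{\tau-\lambda(S)}.$$

Also $1+\tau-\lambda(S)\le e^{\tau-\lambda(S)}$. Adding these bounds gives

$$(\tau+1)N_0(\tau)\le6e^\tau\sum_Se^{-\lambda(S)}\le6e^\tau\exp\Big(\sum_{j\le\tau+1}\frac{e^{1/j}}j\Big)=O\big((\tau+1)e^\tau\big).$$

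Thus $N_0(\tau)=O(e^\tau)$.

We may project the center of the ball onto the convex hull of $\mathcal V$. In a coordinate $i$ of class $j$, let it lie at distance $a_i\sqrt j$ from its nearest vertex, where $0\le a_i\le1/2$. The squared distance to that vertex is $\beta=\sum_ija_i^2$. Flipping coordinate $i$ adds $\lambda_i=j(1-2a_i)$.

Call $i$ *displaced* if $\lambda_i<j-1/j$. In that case $ja_i^2>1/(4j^3)$. Summing first over the flips of displaced coordinates, the number of points in the ball is at most

$$O(e^{\tau-\beta})\prod_{i\text{ displaced}}(1+e^{-\lambda_i}).$$

For all sufficiently large $j$, a displaced coordinate satisfies $e^{-\lambda_i}\le ja_i^2$. This follows from $e^{-j/2}\le1/(4j^3)$ if $a_i\le1/4$, and from $1\le j/16$ otherwise. The other classes contain boundedly many coordinates, so the product is $O(e^\beta)$. □

Given a signal value $s$ of probability $p(s)$, each point has posterior probability at most $1/(p(s)|\mathcal V|)$. By Claim 3, the squared error is at most $\tau$ with posterior probability $O\big(e^\tau/(p(s)|\mathcal V|)\big)$. Its posterior mean is therefore at least $\log(p(s)|\mathcal V|)-O(1)$. Averaging gives

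$$H(\mathbf s)+\mathbb E\|\mathbf v-\mathbb E[\mathbf v|\mathbf s]\|^2\ge\log|\mathcal V|-O(1).$$

If the error is at most $(1+\epsilon)D\le D+1$, then (6) gives $H(\mathbf s)\ge I+\log T-O(1)$. ∎

## Appendix C: Proofs of Propositions 3 and 4

Both proofs use one construction. Its hidden vector $\mathbf y$ imposes packing constraints on how often the sender may erase each coordinate.

**Part i) The construction.** The data are:

- integers $t\ge1$ and $L\ge10$;
- finite sets $U$ and $\Sigma$, and a nonempty family $\mathcal H$ of maps $\Sigma\to[L]^t$;
- a finite set $\mathcal W$ of nonnegative integer vectors indexed by $\Omega=U\times\Sigma$, containing the indicator $w^u$ of $\{u\}\times\Sigma$ for each $u\in U$.

A *packing* is a vector $\rho\in\mathbb R_+^\Omega$ with $w'\rho\le1$ for all $w\in\mathcal W$. Put $N=|U||\mathcal H|$ and $R_0=\log N+t(L-1)\log2$.

A *main state* is a triple $z=(u,h,\xi)$ with $u\in U$, $h\in\mathcal H$ and $\xi\in\{\pm1\}^{[t]\times[L]}$. Its vector $x(z)\in\mathbb Z^{tL+1}$ consists of $\xi$ and the index of $(u,h)$ in $[N]$. For $a\in\Sigma$, let $c_a(z)$ be $x(z)$ with the $t$ coordinates $(i,h(a)_i)$ set to zero. Let $\mathcal J_{u,a}$ be the set of values of $c_a$ on the main states of $u$.

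A *test state* is a pair $(w,j)$ with $w\in\mathcal W$ and $j\in\prod_{\omega:w_\omega>0}\mathcal J_\omega$. It has $x=0$. The test states have total probability $1/M$, and the prior $p$ is uniform within each of the two types.

Let $\mathcal A$ be the linear space of functions on states of the form

$$f(w,j)=b_w+\sum_\omega w_\omega\varphi_\omega(j_\omega),\qquad f(z)=b_{w^u}+\sum_{a}\varphi_{u,a}(c_a(z))\quad\text{for }z=(u,h,\xi).\tag{7}$$

Here the numbers $b_w$ and the functions $\varphi_\omega:\mathcal J_\omega\to\mathbb R$ are arbitrary. The space $\mathcal A$ contains the constants.

Let $P$ be the orthogonal projector onto $\mathcal A^\perp$, and set $y(z)=MPe_z/p(z)$. A signal value $s$ with likelihood $f_s(z)=\mathbb P(s|z)$ then has

$$\mathbb E[\mathbf y|s]=MPf_s/p(s).\tag{8}$$

Let $n$ be the number of states and $K\ge0$ a parameter. We write $o(1)$ for any term bounded by $1/M$ times a fixed polynomial in $n$ and $K$. We choose $M$ polynomially large, so that these terms are at most $L^{-2}$.

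**Claim 4.** *Let $\rho$ be a packing with $\sum_a\rho_{u,a}=1$ for all $u$. Then some signal has cost at most $t+o(1)$ and information at most $R_0+1$. If $\rho$ is integral, this signal takes at most $e^{R_0}+1$ values.*

*Proof.* For each $\omega$ and $j\in\mathcal J_\omega$, create a signal value whose likelihood is (7) with $\varphi_\omega=\rho_\omega\mathbf 1_{\{j\}}$ and all other parameters zero. These likelihoods sum to $1$ on main states and to $w'\rho\le1$ on test states. One further value takes the remainder. All likelihoods lie in $\mathcal A$, so the leak is zero by (8).

On a main state, the value $(\omega,j)$ leaves exactly $t$ uniform signs unknown. The conditional information is therefore $R_0$, and the estimate $j$ has error $t$. Test states add $o(1)$ to the error and at most $\log2+o(1)$ to the information. Finally, $|\mathcal J_\omega|=|\mathcal H|2^{t(L-1)}$, which gives the count. □

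Let $c_\emptyset(z)$ be $x(z)$ with all of $\xi$ set to zero.

**Claim 5.** *Suppose that $c_S(\mathbf s)\le3t$ and $H(\mathbf s)\le R_0+1+K$. Then there are a packing $\rho$ and a joint law of a uniform main state $\mathbf z$ and a label $\mathbf a\in\Sigma\cup\{\emptyset\}$ such that*

$$\mathbb P(a|z)\le\rho_{u,a}\ \text{ for }a\in\Sigma,\qquad\mathbb P(\mathbf a=\emptyset)\le4/L,$$

*and, with $\mathbf c=c_{\mathbf a}(\mathbf z)$,*

$$c_S(\mathbf s)\ge t+\frac{H(\mathbf c|\mathbf z)-K-10t}{\log L}.\tag{9}$$

*Proof.* Let $\eta_s=\|Pf_s\|$ and $\eta=\sum_s\eta_s$. By (8), $\eta\le\sqrt{3t}/M$. The functions $g_s=f_s-Pf_s$ lie in $\mathcal A$, sum to $1$, and satisfy $g_s+\eta_s\ge f_s\ge0$.

Write $g_s$ as in (7), shifting constants into the $b_w^s$ so that $\min\varphi^s_\omega=0$ for every $\omega$. Evaluating $g_s$ at a test state made of minimizers gives $b^s_w\ge-\eta_s$. Define

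$$\rho_\omega=\frac1{1+\eta}\max_j\sum_s\varphi^s_\omega(j).$$

Evaluating $\sum_sg_s=1$ at a test state made of maximizers gives $w'\rho\le1$. So $\rho$ is a packing.

Now consider the following *ideal* experiment. Draw a uniform main state $z$, and then draw $(s,a)$ with probability

$$\frac{\varphi^s_{u,a}(c_a(z))}{1+\eta}\quad\text{if }a\in\Sigma,\qquad\frac{b^s_{w^u}+\eta_s}{1+\eta}\quad\text{if }a=\emptyset .$$

Then $\mathbb P(a|z)\le\rho_{u,a}$. Given $(\mathbf s,\mathbf a,\mathbf c)$, the erased signs are uniform.

The ideal likelihood of $s$ is $(g_s+\eta_s)/(1+\eta)\ge f_s/(1+\eta)$. Hence there is an event $\mathcal E$, of probability $1/(1+\eta)$, given which $(\mathbf z,\mathbf s)$ has its original law conditioned on main states.

Let $\hat x(s)$ be the original estimate, and put $\Delta=\mathbb E\|\mathbf c-\hat x(\mathbf s)\|^2$ in the ideal experiment. All squared distances involved are at most $4tL+N^2$, so

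$$\mathbb E\|\mathbf x-\mathbf c\|^2+\Delta=\mathbb E\|\mathbf x-\hat x(\mathbf s)\|^2\le c_S(\mathbf s)+o(1)\le4t.\tag{10}$$

The quantity $\|\mathbf x-\mathbf c\|^2$ counts the erased signs. It equals $tL$ if $\mathbf a=\emptyset$, and $t$ otherwise. Therefore $\mathbb P(\mathbf a=\emptyset)\le4/L$ and $H(\mathbf z|\mathbf c)\le4t\log2$. It follows that

$$H(\mathbf c)=H(\mathbf z)+H(\mathbf c|\mathbf z)-H(\mathbf z|\mathbf c)\ge R_0+H(\mathbf c|\mathbf z)-3t.$$

Conditioning on whether $\mathcal E$ occurs gives

$$I(\mathbf c;\mathbf s)\le\log2+(R_0+1+K)+o(1)\le R_0+K+2.$$

By (4), $H(\mathbf c|\mathbf s)\le\Delta\log L+4t$. These three bounds imply

$$\Delta\log L\ge H(\mathbf c|\mathbf z)-K-9t,$$

and (9) follows from (10). □

**Part ii) Proposition 3.** Let $U$ be a singleton, $\Sigma=[L]^t$, and $\mathcal H=\{\mathrm{id}\}$. Let $\mathcal W$ consist of $w^u$ and the vectors $L^te_\omega$ for $\omega\in\Omega$. Put $R=R_0+1$ and $K=t$.

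The uniform vector is a packing, so Claim 4 gives $J(R)\le t+o(1)$.

Every packing has all entries at most $L^{-t}$. In Claim 5 we thus have $H(\mathbf c|\mathbf z)\ge(1-4/L)\,t\log L$, and so

$$C(R+t)\ge t\Big(2-\frac4L-\frac{11}{\log L}\Big).$$

Choose $L$ large in terms of $\epsilon$, and put $\delta=1/L$. Since $R\le tL$, we have $(1+\delta)R\le R+t$. Letting $t$ grow makes $R$ arbitrarily large. ∎

**Part iii) Proposition 4.** We use the following form of the hardness of Label Cover [22], [23]. An instance is a simple bipartite graph $(U,U',E)$, regular on $U$, with a map $\pi_e:\Sigma\to\Sigma'$ on each edge. Labels $a$ at $u$ and $b$ at $v$ satisfy $e=(u,v)$ if $\pi_e(a)=b$. For every $\zeta>0$, there are fixed alphabets for which it is NP-hard to distinguish satisfiable instances from those in which no labeling satisfies more than a fraction $\zeta$ of the edges.

Take $t=1$ and $\zeta=L^{-2}$, and let $\mathcal H$ contain all maps $\Sigma\to[L]$. For all edges $e=(u,v)$ and $\tilde e=(\tilde u,v)$, possibly equal, and every $S\subseteq\Sigma'$, put in $\mathcal W$ the indicator of

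$$\{(u,a):\pi_e(a)\in S\}\cup\{(\tilde u,a):\pi_{\tilde e}(a)\notin S\}.\tag{11}$$

The case $e=\tilde e$ gives $w^u$. The instance has polynomial size, and $\mathbf x$ has dimension $L+1$. Let $k=N2^{L-1}+1$, so that $\log k\le R_0+1$.

A satisfying labeling meets each set (11) exactly once. Claim 4 then gives a strategy with at most $k$ signals and cost at most $1+o(1)$.

Now suppose that no labeling satisfies more than a fraction $\zeta$ of the edges. Consider a strategy with entropy at most $\log k+K$ and cost at most $3$, and take $\rho$ from Claim 5. Write $\rho_u$ for its restriction to $u$. Call $a$ *heavy* at $u$ if $\rho_{u,a}\ge1/L$, and *light* otherwise. The set $A_u$ of heavy labels has at most $L$ elements.

Choose $e=(u,v)$ uniformly, and then a uniform edge $\tilde e=(\tilde u,v)$ at $v$. Both $u$ and $\tilde u$ are uniform. With $S=\pi_e(A_u)$, the constraint (11) gives

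$$\rho_u(A_u)\le\big[1-\rho_{\tilde u}(\Sigma)\big]+\rho_{\tilde u}(\pi_{\tilde e}^{-1}S).$$

The first term has mean at most $\mathbb P(\mathbf a=\emptyset)\le4/L$.

To bound the second term, label each $u$ uniformly from $A_u$. Label each $v$ by choosing $\tilde e$ at random and projecting a label drawn from $\rho_{\tilde u}$. Use arbitrary labels where these rules give none. The expected fraction of satisfied edges is at least $1/L$ times the mean of the second term. That mean is therefore at most $L\zeta=1/L$.

It follows that $\mathbf a$ is light with probability at least $1-9/L$. For $\mathbf a\in\Sigma$, the conditional probability of $\mathbf c$ given $\mathbf z$ is at most

$$\mathbf r=\rho_{\mathbf u}\big(\mathbf h^{-1}(\mathbf h(\mathbf a))\big).$$

For a fixed light label, the average of this quantity over $h$ is at most $2/L$. Since $\mathbb P(a|z)\le\rho_{u,a}$, we obtain $\mathbb E[\mathbf r\,\mathbf 1\{\mathbf a\text{ light}\}]\le2/L$. The inequality $\log(1/r)\ge\log L-Lr$ now gives

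$$H(\mathbf c|\mathbf z)\ge(1-9/L)\log L-2 .$$

By (9), the cost is at least $2-9/L-(K+12)/\log L$. This exceeds $2-\epsilon$ for a sufficiently large constant $L$. ∎

## Appendix D: Proof of Proposition 5

For a finite set $\mathcal C$ of candidate estimates and a kernel $\pi(w|z)$ with values in $\mathcal C$, define

$$\Phi(\pi)=\sum_{z,w}p(z)\pi(w|z)\|x(z)-w\|^2+\sum_w\frac{\big\|\sum_zp(z)\pi(w|z)y(z)\big\|^2}{\sum_zp(z)\pi(w|z)},$$

with $0/0=0$. This is an upper bound on the cost of $\pi$. Both $\Phi$ and the mutual information are convex in $\pi$. The programs below can therefore be solved to the required tolerance by the ellipsoid method [24].

**Part i) Variable length.** Let $r=\lceil6/\epsilon\rceil$, and let $\mathcal C$ consist of all averages of $r$ values of $\mathbf x$, with repetition allowed.

Given any $\boldsymbol\sigma$, send the average of $r$ independent draws from the posterior of $\mathbf x$. This is a garbling, and it has

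$$\Phi\le(1+1/r)\,\mathrm{err}(\boldsymbol\sigma)+\mathrm{leak}(\boldsymbol\sigma).$$

Minimizing $\Phi$ under the information constraint thus yields a signal with information at most $R+1$ and cost at most $(1+1/r)J(R)$, up to the tolerance. Apply the construction of Proposition 2 with $\epsilon/2$. The entropy is at most $R+\log\frac1\epsilon+11$, and the cost factor is $(2+\epsilon/2)(1+\epsilon/6)\le2+\epsilon$.

**Part ii) Fixed length.** Fix an optimal strategy with $k$ signals. Let signal $s$ have probability $p_s$, and let $\mathbf x$ have posterior mean $c_s$ and posterior mean-square error $v_s$. Put $D=\sum_sp_sv_s$.

A constant-factor algorithm for weighted $k$-means [25] gives $k$ centers $\mathcal C_0$ with

$$D_0=\mathbb E\operatorname{dist}(\mathbf x,\mathcal C_0)^2\le\alpha D$$

for an absolute constant $\alpha$. Let $\eta=\epsilon/10$. If $D_0>0$, draw $N=\lceil18\alpha k/\eta^4\rceil$ states independently, with probabilities $p(z)\operatorname{dist}(x(z),\mathcal C_0)^2/D_0$. Add their vectors $x(z)$ to $\mathcal C_0$ to form $\mathcal C$.

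Let $g_s=\operatorname{dist}(c_s,\mathcal C_0)$, and call $s$ *far* if $g_s>(1+2\eta)\sqrt{v_s}$. By Markov's inequality, the ball of radius $(1+\eta)\sqrt{v_s}$ about $c_s$ has posterior mass at least $\eta/2$. If $s$ is far, every point of this ball is at distance at least $\eta g_s/3$ from $\mathcal C_0$. In particular $D_0>0$, and each draw hits the ball with probability at least $\eta^3p_sg_s^2/(18D_0)$.

Using $ae^{-\theta a}\le1/\theta$, the expected sum of $p_sg_s^2$ over far signals whose balls are missed is at most

$$\frac{18kD_0}{N\eta^3}\le\eta D.$$

With probability at least $1/2$, therefore,

$$\sum_sp_s\operatorname{dist}(c_s,\mathcal C)^2\le\big((1+2\eta)^2+2\eta\big)D\le(1+\epsilon)D.$$

Replace each $s$ by the point of $\mathcal C$ nearest to $c_s$. This garbling has $\Phi\le(2+\epsilon)D+\mathrm{leak}(\mathbf s)$. Minimizing $\Phi$ gives the required strategy. ∎

## Appendix E: Proof of Proposition 6

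We use the notation of Appendix A, with $\mu$ the law of $\mathbf x$. Given any signal, reassigning each point $v$ to a value $s$ that minimizes $\log(1/p(s))+\gamma\|v-\hat x(s)\|^2$ cannot increase the objective. So the optimum is attained at a partition $Q^*$.

Let $\mathcal C$ be the set of averages of $\lceil1/\epsilon\rceil$ support points. By sampling, each cell $q$ of $Q^*$ has a center $u_q\in\mathcal C$ whose error on $q$ is at most $1+\epsilon$ times that of its centroid.

**Guessing the large cells.** Put $\kappa=3+\log(2/\epsilon)$ and $\delta=e^{-\kappa/\epsilon}$. Call $q$ *large* if $\mu(q)\ge\delta$. There are at most $1/\delta$ large cells. In polynomial time, we enumerate all possibilities for their centers $u_q$ and the integers $n_q=\lceil\mu(q)/(\epsilon\delta^2)\rceil$.

Let $\nu_q$ be the $n_q$ normalized to sum to one. For the correct guess, $\nu_q\ge\mu(q)/(1+\epsilon\delta)$. If there is only one large cell, then $\nu_q=1$. If there are several, then $H(Q^*)\ge\delta$. In all cases,

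$$\sum_{q\text{ large}}\mu(q)\log\frac1{\nu_q}\le\sum_{q\text{ large}}\mu(q)\ell_q+\epsilon H(Q^*).\tag{12}$$

**The greedy step.** While points remain, take the cheapest of the following options. Prices are per unit of mass.

- Send one point $v$ to a guessed cell $q$, at price $\log(1/\nu_q)+\gamma\|v-u_q\|^2$.
- For some $u\in\mathcal C$ and $\tau\ge0$, form a new cell $S$ from all remaining points with $\gamma\|v-u\|^2\le\tau$, at price $1+\tau+\log(1/\mu(S))$.

Only polynomially many options need to be compared.

The total price bounds the objective of the resulting partition. Indeed, if the guessed cells receive masses $\mu_q$, then

$$\sum_q\mu_q\log\frac1{\mu_q}\le\sum_q\mu_q\log\frac1{\nu_q}+1-\sum_q\mu_q .$$

The last two terms equal the mass of the new cells, and the $1$ in their price pays for it.

**Bounding the total price.** A point in a large cell of $Q^*$ pays at most the price of joining that cell.

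Split any other cell $q$ into layers $S_j=\{v\in q:\lfloor\gamma\|v-u_q\|^2\rfloor=j\}$. When a point of $S_j$ is removed, the option $(u_q,j+1)$ covers all remaining points of $S_j$. If their mass is $a$, the point pays at most $2+j+\log(1/a)$. Integrating over $a$, the layer pays at most

$$\mu(S_j)\big[3+j+\log(1/\mu(S_j))\big].$$

Bound the entropy of the layer index by its cross-entropy with the law $(1-e^{-\epsilon})e^{-\epsilon j}$. The cell $q$ then pays at most

$$\mu(q)(\ell_q+\kappa)+(1+\epsilon)\gamma\sum_{v\in q}\mu(v)\|v-u_q\|^2 .$$

Since $q$ is not large, $\kappa\le\epsilon\ell_q$. Together with (12), the total price is at most

$$(1+2\epsilon)H(Q^*)+(1+\epsilon)^2\gamma D(Q^*)\le(1+3\epsilon)\Lambda(Q^*).$$

We return the best partition over all guesses. Evaluating prices and objectives to relative accuracy $\epsilon$ costs a further factor $1+O(\epsilon)$. Rescaling $\epsilon$ completes the proof. ∎
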